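# A short proof of the equality cases of the Kahn–Saks inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Handel, Yan and Zeng determined when equality holds in the Kahn–Saks inequality for linear extensions of a poset. Their proof rests on the Shenfeld–van Handel classification of the extremals of the Alexandrov–Fenchel inequality. We prove the full theorem without that classification. Apart from basic properties of mixed volumes, the only outside input is the Alexandrov–Fenchel inequality itself.

## 1. The theorem and its history

A *triple* $(P,x,y)$ is a finite poset $P$ with two marked elements $x<y$. Put $n=|P|$. The *gap* of a linear extension $f:P\to\{1,\dots,n\}$ is $f(y)-f(x)$. For $j\ge1$, let $N_j=N_j(P)$ count the linear extensions with gap $j$. Kahn and Saks [KS], following Stanley [St], proved that

$$N_k^2\ge N_{k-1}N_{k+1}\qquad(k\ge2).\tag{KS}$$

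Call the triple *normalized* if $P$ has a least element $\hat0<x$ and a greatest element $\hat1>y$. Adjoining such elements changes no $N_j$. As in [Y], we state the theorem for normalized triples. Section 6 shows that nothing is lost, even if $x$ and $y$ are allowed to be incomparable.

Write $(u,v)=\{z:u<z<v\}$ and $P_{<v}=\{z:z<v\}$, and similarly $P_{>v}$, $P_{\ge v}$ and $P_{\le v}$. Write $u\lessdot v$ if $v$ covers $u$, and $u\parallel v$ if $u$ and $v$ are incomparable. Consider the following conditions.

- $(\mathrm E_k)$: $|(u,y)|>k$ for all $u<x$.
- $(\mathrm E_k^*)$: $|(x,w)|>k$ for all $w>y$.
- $(\mathrm M_k)$: $|P_{<v}|+|P_{>y}|>n-k$ for all $v>x$ with $v\not\ge y$.
- $(\mathrm M_k^*)$: $|P_{>v}|+|P_{<x}|>n-k$ for all $v<y$ with $v\not\le x$.
- $(\mathrm C_k)$: $|(u,y)|+|(x,w)|\ge k-1$ for all $u<w$ with $u<y$, $u\parallel x$, $w>x$, $w\parallel y$.
- $(\mathrm S)$: $(x,y)=\varnothing$, and every element is comparable to $x$ or to $y$.

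**Theorem** (van Handel–Yan–Zeng). *Let $(P,x,y)$ be normalized, let $k\ge2$, and suppose $N_k>0$.*

1. *$N_k^2=N_{k-1}N_{k+1}$ if and only if $N_{k+1}=N_k=N_{k-1}$ or $N_{k+1}=2N_k=4N_{k-1}$.*
2. *$N_{k+1}=N_k=N_{k-1}$ if and only if $(\mathrm E_k)$ and $(\mathrm M_k)$ hold, or $(\mathrm E_k^*)$ and $(\mathrm M_k^*)$ hold.*
3. *$N_{k+1}=2N_k=4N_{k-1}$ if and only if $(\mathrm S)$, $(\mathrm E_k)$, $(\mathrm E_k^*)$ and $(\mathrm C_k)$ hold.*

This is the principal result of Yan's thesis [Y, §3.2], stated in the corrected form published in [vHYZ]. We also prove the two descriptions in terms of linear extensions that [vHYZ] adds. The trivial case $N_k=0$ is described by Lemma 1.

### Previous work

Shenfeld and van Handel [SvH] classified the equality cases of the Alexandrov–Fenchel inequality for polytopes. They deduced the equality cases of Stanley's inequality, which is (KS) when $x$ is the least element. Chan and Pak [CP] reproved that special case with their combinatorial atlas.

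Chan, Pak and Panova [CPP] conjectured part 2, up to small corrections, and proved its "if" direction. They also settled posets of width two with $x$ and $y$ in the same chain.

The only proof of the full theorem that I know of is the one in [Y, vHYZ]. It first applies the classification of [SvH], which gives a dilation and a translation matching the supporting hyperplanes of two polytopes in all "extreme" normal directions. It then computes dimensions of faces to decide which directions, in several families, are extreme. Finally it analyses the coordinates of the translation, region by region in the poset. The recent extension of the classification to all convex bodies by Xiong and Zou [XZ] itself uses [SvH].

### What is new

The proof below removes all three of those stages. From geometry we take only (KS) and the vanishing of its first variation at an equality case (Proposition 2). Three short combinatorial arguments then do the work.

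- *Peeling* off elements just above $\hat0$ shows that the ratio $a=N_{k+1}/N_k$ is at least $1$. It also yields $(\mathrm E_k)$ or $(\mathrm E_k^*)$, and both if $a>1$.
- *Descent* shows that if $a>1$, the geometric progression extends down to $N_1$.
- *Reflection*, which reverses the relation $x<y$, turns a ratio $a\in(1,2)$ into the impossible ratio $2-a<1$. This forces $a=2$.

## 2. Counting preliminaries

Reversing the order and exchanging $x$ and $y$ preserves every $N_j$ and interchanges the starred and unstarred conditions. We call this *duality*.

For $k\ge2$ and $a>0$, call a triple *$(k,a)$-geometric* if
$$N_{k+1}=aN_k=a^2N_{k-1}>0 .$$
Put $m(P)=n-|P_{<x}|-|P_{>y}|$. The next lemma is known [CPP, Theorem 8.5].

**Lemma 1.** *For any triple, $N_j>0$ if and only if $|(x,y)|<j<m(P)$.*

*Proof.* Every gap lies in this range. To get the smallest value, list $P\setminus P_{\ge x}$, then the closed interval $[x,y]$, then the rest. To get the largest, list $P_{\le x}$ first and $P_{\ge y}$ last. Any two linear extensions are joined by swaps of adjacent incomparable elements, and each swap changes the gap by at most one. ∎

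Now let $P$ be normalized. For a cover $u\lessdot v$ other than $x\lessdot y$, let $P/uv$ be the triple obtained by identifying $u$ with $v$ and taking the transitive closure. Its linear extensions correspond to those of $P$ in which $v$ immediately follows $u$.

In $P/ux$, the elements between the marked ones form $(u,y)\setminus\{x\}$, and those below the lower marked element form $P_{<x}\setminus\{u\}$. In $P/xv$ these two sets are $(x,y)\setminus\{v\}$ and $P_{<v}\setminus\{x\}$. In both cases $P_{>y}$ is unchanged. So Lemma 1 gives

$$N_j(P/ux)>0\iff |(u,y)|\le j<m(P),\tag{1}$$

$$N_j(P/xv)>0\iff |(x,y)\setminus\{v\}|<j<n-|P_{<v}|-|P_{>y}|.\tag{2}$$

For $j\ge1$ put
$$A_j=\sum_{u\lessdot x}N_j(P/ux),\qquad B_j=\sum_{v\gtrdot x,\ v\ne y}N_j(P/xv).$$
Then $A_j$ counts the extensions of gap $j$ in which $x$ is comparable to its left neighbour. Likewise $B_j$ counts those of gap $j+1$ in which $x$ is comparable to its right neighbour. Swapping $x$ with an incomparable left neighbour is a bijection that shows $N_j-A_j=N_{j+1}-B_j$. Thus

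$$N_{j+1}-N_j=B_j-A_j.\tag{3}$$

By (1) and (3),

$$(\mathrm E_k)\ \Longrightarrow\ A_j=0\ \text{ and }\ N_{j+1}-N_j=B_j\ge0\quad\text{for }1\le j\le k.\tag{4}$$

Condition $(\mathrm M_k)$ need only be tested on covers $v\gtrdot x$, since $|P_{<v}|$ increases with $v$. So (2) and Lemma 1 give

$$(\mathrm M_k)\ \Longrightarrow\ B_{k-1}=B_k=0,\qquad\qquad B_{k-1}=0<N_{k-1}\ \Longrightarrow\ (\mathrm M_k).\tag{5}$$

## 3. The geometric input

A convex body is a nonempty compact convex set. The mixed volume $V(K_1,\dots,K_d)$ of convex bodies in $\mathbb R^d$ is symmetric, is linear in each argument under nonnegative Minkowski combinations, and satisfies $V(K,\dots,K)=\operatorname{vol}K$. Write $K[i]$ for $i$ copies of $K$, and put $h_Z(\nu)=\max_{z\in Z}z\cdot\nu$. We use two classical facts [Sch, §5.1 and Theorem 7.3.1].

**Facet formula.** If $O$ is a $d$-dimensional polytope whose facets $F$ have outer unit normals $\nu_F$, then for every convex body $Z$,
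$$d\,V(Z,O[d-1])=\sum_F h_Z(\nu_F)\operatorname{vol}_{d-1}F .$$

**Alexandrov–Fenchel inequality.** For all convex bodies $X,Y,K_3,\dots,K_d$,
$$V(X,Y,K_3,\dots,K_d)^2\ge V(X,X,K_3,\dots,K_d)\,V(Y,Y,K_3,\dots,K_d).$$

**Proposition 2.** (a) *Every triple satisfies* (KS).

(b) *If $P$ is normalized and $(k,a)$-geometric, then $N_k(P/e)=aN_{k-1}(P/e)$ for every cover $e$ other than $x\lessdot y$.*

The proof of (a) is that of Kahn and Saks. Part (b) is an instance of a classical first-order condition that goes back to Alexandrov (see [SvH, Lemma 2.5]). We prove both.

*Proof.* For (a) we may also assume that $P$ is normalized.

*Volumes.* Let $T$ be $P$ or some $P/e$. For $0\le\lambda\le1$, let $O_\lambda(T)$ be the polytope of order-preserving maps $t:T\to[0,1]$ with $t_{\hat0}=0$, $t_{\hat1}=1$ and $t_y-t_x=\lambda$. It lies in a translate of the space $\{t_{\hat0}=t_{\hat1}=0,\ t_x=t_y\}$, which has dimension $r=|T|-3$. Normalize volume so that the integer lattice of this space has covolume one.

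Let $0<\lambda<1$, and cut $O_\lambda(T)$ according to the order of the coordinates. There is one piece for each linear extension. If its gap is $j$, then $j$ of the $r+2$ successive differences of coordinates sum to $\lambda$, and the others sum to $1-\lambda$. So the piece is unimodularly a product of two dilated standard simplices, of dimensions $j-1$ and $r+1-j$. Hence

$$r!\operatorname{vol}O_\lambda(T)=\sum_{j=1}^{r+1}N_j(T)\binom r{j-1}\lambda^{j-1}(1-\lambda)^{r+1-j}.\tag{6}$$

*Proof of (a).* Put $d=n-3$, and regard $O_\lambda=O_\lambda(P)$ as a subset of $\mathbb R^d$ with coordinates $t_z$, $z\notin\{\hat0,\hat1,y\}$. Put $K=O_0$ and $L=O_1$. Then
$$O_\lambda=(1-\lambda)K+\lambda L .$$
The inclusion $\supseteq$ is clear. For the other, write $t=\int_0^1\mathbf 1_{\{t>s\}}\,ds$. The integrand lies in $L$ when $t_x\le s<t_y$, and in $K$ for all other $s\in[0,1)$.

Comparing coefficients with (6) gives $N_j=d!\,V(L[j-1],K[d+1-j])$. No gap exceeds $d$, so we may assume $2\le k\le d$. Define
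$$\langle X,Y\rangle=d!\,V(X,Y,L[k-2],K[d-k]).$$
Then $\langle K,K\rangle=N_{k-1}$, $\langle K,L\rangle=N_k$ and $\langle L,L\rangle=N_{k+1}$. So (a) is a case of the Alexandrov–Fenchel inequality.

*Proof of (b).* Let $Z$ be any convex body. The polynomial
$$\langle K,L+sZ\rangle^2-\langle K,K\rangle\langle L+sZ,L+sZ\rangle$$
is nonnegative for $s\ge0$ and vanishes at $s=0$. Its derivative at $0$ is therefore nonnegative, which says $\langle L,Z\rangle\le a\langle K,Z\rangle$. Exchanging the roles of $K$ and $L$ gives the reverse inequality. Hence

$$\langle L,Z\rangle=a\langle K,Z\rangle.\tag{7}$$

For $0<\lambda<1$, the polytope $O_\lambda$ is cut out by the inequalities $t_u\le t_v$, one for each cover $e=uv$ other than $xy$. The outer unit normal $\nu_e$ is a positive multiple of $\varepsilon_u-\varepsilon_v$. Here the $\varepsilon_z$ are the coordinate vectors, with the conventions $\varepsilon_{\hat0}=\varepsilon_{\hat1}=0$ and $\varepsilon_y=\varepsilon_x$. These normals are distinct, because no element covers both $x$ and $y$ or is covered by both.

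The facet $t_u=t_v$ is a copy of $O_\lambda(P/e)$. Its Euclidean volume is $c_e\operatorname{vol}O_\lambda(P/e)$, where $c_e>0$ does not depend on $\lambda$. Apply the facet formula to $O_\lambda=(1-\lambda)K+\lambda L$, expand the right side by (6), and compare coefficients. This gives
$$d!\,V(Z,L[j-1],K[d-j])=\sum_e c_e\,h_Z(\nu_e)\,N_j(P/e)\qquad(1\le j\le d).$$
The left side is $\langle L,Z\rangle$ for $j=k$, and $\langle K,Z\rangle$ for $j=k-1$. So (7) reads
$$\sum_e c_e\,h_Z(\nu_e)\bigl(N_k(P/e)-aN_{k-1}(P/e)\bigr)=0 .$$
Fix $e$. Take $Z$ to be first the unit ball, and then the convex hull of the ball and $(1+\eta)\nu_e$. For small $\eta>0$, this changes $h_Z$ at $\nu_e$ and at none of the other normals. Subtracting the two identities proves (b). ∎

No further geometry is used.

## 4. Peeling, descent and reflection

An *atom* is an element covering $\hat0$. The next proof uses the familiar principle that if a sum of inequalities is an equality, then so is each of them. That principle also drives the inductions in [SvH] and [CP, §7].

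**Lemma 3 (peeling).** *Let $P$ be normalized and $(k,a)$-geometric. If $(\mathrm E_k)$ fails, then $(P_{\ge x},x,y)$ is $(k,a)$-geometric.*

*Proof.* We induct on $n$. If $x$ is the only atom, then $P=\{\hat0\}\cup P_{\ge x}$ and we are done. So assume there is another atom. Fix $u<x$ with $|(u,y)|\le k$.

Sorting linear extensions by their second element gives

$$N_j(P)=\sum_{z\text{ atom}}N_j(P/\hat0z).\tag{8}$$

Every term is positive when $j=k$:

- If $z\ne x$, then $P/\hat0z$ is $P\setminus\{z\}$. It has the same interval $(x,y)$, and $m(P\setminus\{z\})\ge m(P)-1>k$ because $N_{k+1}(P)>0$. Apply Lemma 1.
- If $z=x$, then $u=\hat0$. Apply (1).

By Proposition 2(b) and (KS) for $P/\hat0z$, it follows that $N_{k+1}(P/\hat0z)\le aN_k(P/\hat0z)$ for every atom $z$. By (8), the sum of these inequalities is an equality. So every $P/\hat0z$ is $(k,a)$-geometric.

It remains to find an atom $z\ne x$ such that $(\mathrm E_k)$ still fails in $P\setminus\{z\}$. Deleting it leaves $P_{\ge x}$ unchanged, so induction then applies. Any atom outside $\{x,u\}$ will do. If there is none, then $u$ is an atom, so $x$ is not, and $u$ is the only atom. In that case take $z=u$: the interval $(\hat0,y)$ of $P\setminus\{u\}$ is the interval $(u,y)$ of $P$. ∎

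**Corollary 4.** *Let $P$ be normalized and $(k,a)$-geometric.*

(a) *At least one of $(\mathrm E_k)$ and $(\mathrm E_k^*)$ holds.*

(b) *We have $a\ge1$. This also holds for triples that are not normalized.*

(c) *If $a>1$, then both $(\mathrm E_k)$ and $(\mathrm E_k^*)$ hold.*

*Proof.* (a) Suppose both fail. By Lemma 3, $\{\hat0\}\cup P_{\ge x}$ is $(k,a)$-geometric, and it still violates $(\mathrm E_k^*)$. By the dual of Lemma 3, the closed interval $[x,y]$ is $(k,a)$-geometric. This is absurd, since all its linear extensions have the same gap.

(b) By (a) and (4), or the dual of (4), we have $N_{k+1}\ge N_k$. Normalizing a triple does not change $a$.

(c) Suppose $(\mathrm E_k)$ fails, so that $P_{\ge x}$ is $(k,a)$-geometric. Put $s=|P_{\ge x}|-1$. Every linear extension $f$ of $P_{\ge x}$ begins with $x$ and ends with $\hat1$, so
$$f(\hat1)-f(y)=s-\bigl(f(y)-f(x)\bigr).$$
Hence the triple $(P_{\ge x},y,\hat1)$ is $(s-k,1/a)$-geometric, and (b) gives $a\le1$. The case where $(\mathrm E_k^*)$ fails is dual. ∎

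**Lemma 5 (descent).** *Let $P$ be normalized and $(k,a)$-geometric, with $a>1$ and $k\ge3$. Then $P$ is $(k-1,a)$-geometric.*

*Proof.* Both $(\mathrm E_k)$ and $(\mathrm E_k^*)$ hold, by Corollary 4(c). Fix $w\gtrdot y$, and let $v\gtrdot x$ with $v\ne y$. Since $(x,v)$ and $(y,w)$ are empty, the sets $P_{<v}$, $P_{>y}$ and $(x,w)$ are pairwise disjoint. Therefore
$$n-|P_{<v}|-|P_{>y}|\ge|(x,w)|>k .$$
Also $|(x,y)|<k-1$, because $N_{k-1}>0$. So (2) gives $N_{k-1}(P/xv)>0$.

Proposition 2(b) and (KS) for $P/xv$ at $k-1$ now give $aN_{k-2}(P/xv)\le N_{k-1}(P/xv)$. Summing over $v$ gives $aB_{k-2}\le B_{k-1}$. By (4), this says
$$a(N_{k-1}-N_{k-2})\le N_k-N_{k-1}=(a-1)N_{k-1},$$
that is, $N_{k-1}\le aN_{k-2}$. The reverse inequality is (KS) for $P$ at $k-1$. ∎

When $(x,y)=\varnothing$, we write
$$U=P_{<y}\setminus\{x\},\qquad W=P_{>x}\setminus\{y\}.$$
These sets are then disjoint, $U$ is a down-set containing $\hat0$, and $W$ is an up-set containing $\hat1$.

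The next proof compares the two possible orders of $x$ and $y$. Kahn and Saks [KS] made such a comparison for gaps $1$ and $2$. We also need gap $3$.

**Lemma 6 (reflection).** *Let $P$ be normalized and $(2,a)$-geometric, with $a>1$. Then $a=2$ and $(\mathrm S)$ holds.*

*Proof.* Since $N_1>0$, we have $(x,y)=\varnothing$. By Corollary 4(c), $(\mathrm E_2)$ and $(\mathrm E_2^*)$ hold. Put $Q=P\setminus\{x,y\}$. Then $R=Q\setminus(U\cup W)$ is the set of elements incomparable to both $x$ and $y$.

For a linear extension $g$ of $Q$, put
$$p=\max g(U),\qquad q=\min g(W),\qquad \delta=\delta(g)=q-p\ne0 .$$
To extend $g$ to $P$ with gap $j$, we insert $x$ after the first $i$ elements of $Q$ and $y$ after the first $i+j-1$, with $x$ before $y$. It is necessary that $p-j+1\le i<q$.

For $j\le3$ this is also sufficient. Indeed, by $(\mathrm E_2)$ each $u<x$ lies below at least two elements of $U$, so $g(u)\le p-2\le i$. Dually, each $w>y$ has $g(w)\ge q+2>i+j-1$. The cases $u=\hat0$ and $w=\hat1$ show that both insertion places exist. Writing $b_+=\max(b,0)$, we obtain
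$$N_j=\sum_g(\delta+j-1)_+\qquad(j=1,2,3).$$

Let $P'$ be the poset generated by the order of $Q$ and the relations $U<y<x<W$. It is a poset, because listing $U,y,x,R,W$ in turn respects all these relations. Let $N_j'$ be the gap counts of the triple $(P',y,x)$. Now $y$ and $x$ must both be inserted after position $p$ and before position $q$, so
$$N_j'=\sum_g(\delta-j+1)_+ .$$

For every nonzero integer $\delta$, checking the cases $\delta\le-2$, $\delta=\pm1$ and $\delta\ge2$ gives
$$(\delta-1)_+=2\delta_+-(\delta+1)_+,$$
$$(\delta-2)_+=4\delta_+-4(\delta+1)_++(\delta+2)_++\mathbf 1_{\delta=1}-\mathbf 1_{\delta=-1}.$$
If $\delta(g)=-1$, the first element of $W$ immediately precedes the last element of $U$. They are incomparable, since $U$ is a down-set. Swapping them injects $\{g:\delta=-1\}$ into $\{g:\delta=1\}$. Summing over $g$ therefore gives
$$N_1'=N_1,\qquad N_2'=2N_1-N_2=(2-a)N_1,\qquad N_3'\ge4N_1-4N_2+N_3=(2-a)^2N_1 .$$

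If $N_2'>0$, then (KS) for $P'$ forces equality in the last inequality. So $P'$ is $(2,2-a)$-geometric with $2-a<1$, contradicting Corollary 4(b).

Hence $N_2'=0$. This means that $a=2$ and that $\delta(g)\le1$ for all $g$. Listing $U,R,W$ in turn gives $\delta=|R|+1$, so $R=\varnothing$. ∎

## 5. Proof of the theorem

The last lemma is the count used in [Y, vHYZ] to show that the doubling conditions are sufficient. Read as an upper bound, it also shows that they are necessary once $(\mathrm S)$ is known.

Under $(\mathrm S)$ we have $P=U\sqcup W\sqcup\{x,y\}$. Given linear extensions of $U$ and $W$, list $U$ from the top as $u_1,u_2,\dots$ and $W$ from the bottom as $w_1,w_2,\dots$.

**Lemma 7.** *Let $P$ be normalized and satisfy $(\mathrm S)$. For $k\ge1$, the following are equivalent.*

(a) *$N_{k+1}=2^kN_1$.*

(b) *For all linear extensions of $U$ and $W$, the elements $u_1,\dots,u_k$ exist and are incomparable to $x$, the elements $w_1,\dots,w_k$ exist and are incomparable to $y$, and $u_i\parallel w_j$ whenever $i+j\le k$.*

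(c) *$(\mathrm E_k)$, $(\mathrm E_k^*)$ and $(\mathrm C_k)$ hold.*

*Proof.* In a linear extension of $P$, everything before $x$ is in $U$ and everything after $y$ is in $W$. Thus $N_1$ is the number of pairs of linear extensions of $U$ and $W$. An extension of gap $k+1$ is determined by such a pair together with a word of length $k$ in the letters $U,W$, which records the types of the elements between $x$ and $y$. So (a) holds exactly when every word is realized for every pair.

A word with $i$ letters $U$ places $u_1,\dots,u_i$ and $w_1,\dots,w_{k-i}$ between $x$ and $y$, so these elements must exist. The only relations it can violate have the form $u<x$, $y<w$ or $u<w$, with $u$ and $w$ among these elements. Every such relation is violated by the word $W^{k-i}U^i$. This proves (a) $\Leftrightarrow$ (b).

The smallest index that $u\in U$ can receive is $|U\cap P_{\ge u}|$. This equals $|(u,y)|$ if $u<x$, and $|(u,y)|+1$ if $u\parallel x$. So $(\mathrm E_k)$ says that no element below $x$ ever has index at most $k$. Applied to $\hat0$, this also guarantees that $u_1,\dots,u_k$ exist. The same holds dually for $W$ and $(\mathrm E_k^*)$. The two linear extensions are chosen independently. Hence, given these two conditions, $(\mathrm C_k)$ says that $u_i<w_j$ never occurs with $i+j\le k$. This proves (b) $\Leftrightarrow$ (c). ∎

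**Proof of the Theorem.** Suppose $N_k^2=N_{k-1}N_{k+1}$. Then $P$ is $(k,a)$-geometric for some $a$, and $a\ge1$ by Corollary 4(b).

If $a=1$, then by Corollary 4(a) and duality we may assume $(\mathrm E_k)$. Then (4) gives $B_{k-1}=N_k-N_{k-1}=0$, and (5) gives $(\mathrm M_k)$.

If $a>1$, repeated use of Lemma 5 gives $N_j=a^{j-1}N_1>0$ for $1\le j\le k+1$. Lemma 6 gives $a=2$ and $(\mathrm S)$. Lemma 7 then gives $(\mathrm E_k)$, $(\mathrm E_k^*)$ and $(\mathrm C_k)$.

This proves the three "only if" statements. The converse in part 1 is trivial.

For the converse in part 2, $(\mathrm E_k)$ and $(\mathrm M_k)$ give $N_{k+1}=N_k=N_{k-1}$ by (4) and (5). The starred case is dual.

For the converse in part 3, the conditions for $k$ imply the same conditions for all smaller indices. So Lemma 7 gives $N_{j+1}=2^jN_1$ for all $j\le k$. ∎

## 6. The other forms of the statement

**Descriptions by linear extensions.** In [vHYZ], the doubling case is also characterized by $(\mathrm S)$ together with condition (b) of Lemma 7. We have just proved this.

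The flat case is also characterized there as follows: for some $z\in\{x,y\}$, the element $z$ is incomparable to both its neighbours in every extension of gap $k$. By duality take $z=x$. The condition then says $A_k=B_{k-1}=0$. It follows from $(\mathrm E_k)$ and $(\mathrm M_k)$ by (4) and (5). Conversely, by (3) it implies $N_{k-1}\ge N_k$ and $N_{k+1}\ge N_k$, and (KS) makes both of these equalities.

**Arbitrary posets.** In [vHYZ], $P$ is any finite poset and $x\not\ge y$. Add the relation $x<y$, take the transitive closure, and adjoin $\hat0$ and $\hat1$. This changes no $N_j$ with $j\ge1$. It does not affect $(\mathrm S)$, $(\mathrm C_k)$ or the two descriptions above, and it adds $2$ to both sides of the inequalities in $(\mathrm M_k)$ and $(\mathrm M_k^*)$.

Condition $(\mathrm E_k)$ need only be tested on covers $u\lessdot x$. For these, the new interval $(u,y)$ is the old $(u,y)\cup\{x\}$, or the old $P_{<y}\cup\{x\}$ if $u=\hat0$. So in the original poset $(\mathrm E_k)$ reads
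$$|(u,y)\cup\{x\}|>k\ \text{ for all }u<x,\qquad\text{and}\qquad |P_{<y}\cup\{x\}|>k .$$
This is the definition in [vHYZ], and $(\mathrm E_k^*)$ is dual.

**The wording of the thesis.** In [Y], the pair $(\mathrm E_k),(\mathrm M_k)$ is called the $k$-midway property. Two slips there are corrected in [vHYZ] and above.

- In $(\mathrm S)$, "comparable to $x$ and $y$" must read "$x$ or $y$", as it does in the proof in [Y].
- The element $v=y$ must be excluded from $(\mathrm M_k)$, and dually $v=x$ from $(\mathrm M_k^*)$. For example, take the relations $x<y$ and $u_2<u_1<y$, add one isolated element, and normalize. Then $N_1=N_2=N_3=4$ and $(\mathrm E_2^*)$ fails, yet $|P_{<y}|+|P_{>y}|=5=n-2$.
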